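\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\hh}{\mathbb H}
\newcommand{\LL}{\mathbf L}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\hfill\ensuremath{\Box}}
\numberwithin{equation}{section}

\title[A Lee--Yang theorem for Dyson Brownian motions]{A Lee--Yang theorem for beta-Dyson Brownian motions and beta-corners processes with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
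We prove that, for every $\beta>0$ and every deterministic initial condition, the number of particles of a $\beta$-Dyson Brownian motion to the right of a point is a sum of independent Bernoulli variables. The same holds on each level of a $\beta$-corners process with an arbitrary top row. The Bernoulli parameters are monotone in the data and interlace between consecutive dimensions. The proof lifts the Dixon--Anderson kernels to vector fields and applies a two-point maximum principle to the argument of the generating function. The results cover all deformed GOE matrices and real Gaussian sample covariance matrices with any population covariance.
\end{abstract}

\maketitle

\section{Introduction}

Let $\beta>0$ and put $\theta:=\beta/2$. The $N$-dimensional $\beta$-Dyson Brownian motion is the ordered solution of
\begin{equation}\label{DBM}
\dd X_i(t)=\theta\sum_{j\ne i}\frac{\dd t}{X_i(t)-X_j(t)}+\dd B_i(t),\qquad i=1,\ldots,N,
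\end{equation}
with independent standard Brownian motions $B_i$ (see \cite{Dy}, \cite{CL}). Ramanan and Shkolnikov \cite{RS} proved that the processes of dimensions $N$ and $N+1$ are intertwined by the Dixon--Anderson kernel for all $\beta>0$, extending \cite{Wa} and \cite{GS}. Iterating this kernel produces the $\beta$-corners process, a random interlacing array. The array encodes a random surface, whose height is the number of particles on a given level to the right of a given point. This article is about the law of that number.

\medskip

For a determinantal process with a Hermitian kernel, the number of points in a set is a sum of independent Bernoulli variables (see \cite{HKPV}). Equivalently, the zeros of its generating function, the Lee--Yang zeros, are real. This fact gives the central limit theorem of Costin and Lebowitz \cite{CoL} and its local version by Forrester and Lebowitz \cite{FL}, under the sole assumption that the variance diverges. In \cite{FL} the location of the zeros for $\beta\neq2$ is left open, and it is pointed out that already a rank one deformation of the GUE falls outside the Hermitian theory.

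\medskip

For $\beta$-ensembles in equilibrium, Bernoulli representations of counting variables, including at the Airy edge, appear in the recent preprint \cite{Ind}. Such ensembles have explicit densities with a pair interaction, and the classical ones have sparse matrix models with independent parameters. Neither is available for \eqref{DBM} with a general initial condition, or for a corners process with a general top row. The densities then involve multivariate Bessel functions or iterated Dixon--Anderson integrals. We show that the Bernoulli structure nevertheless persists, with no assumption on $\beta$, the dimension or the data.

\medskip

Some notation is needed. A random variable $H$ has \emph{Bernoulli parameters} $p=(p_1,\ldots,p_n)$ if $1\ge p_1\ge\cdots\ge p_n\ge0$ and
\begin{equation}\label{Bern}
\E\big[z^H\big]=\prod_{j=1}^n(1-p_j+p_jz).
\end{equation}
Inequalities between vectors are meant coordinatewise. For $p\in\rr^n$ and $q\in\rr^{n+1}$ we write $p\prec q$ if $q_{j+1}\le p_j\le q_j$ for all $j$. Initial data may be listed in any order. Our first result is the following.

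\begin{theorem}\label{thm:DBM}
Let $\beta>0$, $t\ge0$ and $E\in\rr$. For every $N\geq1$ and $x\in\rr^N$, the number $\#\{i:X_i(t)>E\}$ for the $\beta$-Dyson Brownian motion started from $x$ has Bernoulli parameters $q(x)\in[0,1]^N$. Moreover, $q(x)\le q(x')$ if $x\le x'$, and $q(x)\prec q(x,x_0)$ for every $x_0\in\rr$.
\end{theorem}

We deduce it from a statement about the intertwining kernels. For $y\in\rr^{k+1}$, let $w=(w_1,\ldots,w_{k+1})$ have the Dirichlet law with all parameters equal to $\theta$, and let $x=x(y,w)\in\rr^k$ be the ordered zeros of
\begin{equation}\label{step}
P(\zeta):=\sum_{l=1}^{k+1}w_l\prod_{j\ne l}(\zeta-y_j).
\end{equation}
These zeros interlace with $y$. We write $L^{(k)}(y,\cdot)$ for the law of $x$. If $y_1<\cdots<y_{k+1}$, it has the Dixon--Anderson density (see \cite{Di}, \cite{An})
\begin{equation}\label{DA}
\Lambda(y,x)=\frac{\Gamma((k+1)\theta)}{\Gamma(\theta)^{k+1}}\prod_{j<l}(y_l-y_j)^{1-2\theta}\prod_{i<j}(x_j-x_i)\prod_{i,l}|x_i-y_l|^{\theta-1}
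\end{equation}
on the box $\prod_i[y_i,y_{i+1}]$. The \emph{$\beta$-corners process with top row} $y\in\rr^N$ is the Markov chain $\xi^{(N)}=y,\xi^{(N-1)},\ldots,\xi^{(1)}$ with these transition kernels (see \cite{Ne}, \cite{GM}). Level $n$ has the law $L^N_n(y,\cdot)$, where $L^N_n:=L^{(N-1)}\cdots L^{(n)}$.

\begin{theorem}\label{thm:corners}
Let $\beta>0$, $E\in\rr$ and $y\in\rr^N$, and set $H_n(y):=\#\{i:\xi^{(n)}_i>E\}$.
\begin{enumerate}[(a)]
\item For $1\le n\le N$, the variable $H_n(y)$ has Bernoulli parameters $p^{(n)}(y)\in[0,1]^n$.
\item If $y\le y'$, then $p^{(n)}(y)\le p^{(n)}(y')$.
\item One has $p^{(n)}(y)\prec p^{(n+1)}(y,y_0)$ for every $y_0\in\rr$.
\item One has $p^{(1)}(y)\prec p^{(2)}(y)\prec\cdots\prec p^{(N)}(y)$.
\end{enumerate}
\end{theorem}

\begin{rmk}
Every interlacing array is the array of eigenvalues of the corners of a real symmetric matrix. Hence there is a deterministic symmetric matrix $0\le K\le I$, depending on $\beta$, $y$ and $E$, whose $n\times n$ corners $K_n$ satisfy
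\[
\E\big[z^{H_n(y)}\big]=\det\big(I+(z-1)K_n\big),\qquad n=1,\ldots,N.
\]
So, for every $\beta$, each height has the law of a counting variable of a determinantal process with a symmetric kernel, and one kernel serves all levels. The same holds in Theorem \ref{thm:DBM} for the processes started from $(x_1,\ldots,x_n)$, $n\le N$.
\end{rmk}

Standard facts about Bernoulli sums (Newton's inequalities, Bernstein's inequality and the local limit theorem; see \cite{Pi}) now give estimates that are uniform in all parameters.

\begin{corollary}\label{cor}
Let $H$ be one of the counts above, with mean $\mu$ and variance $\sigma^2>0$. Then $k\mapsto\pp(H=k)$ is log-concave, $\pp(|H-\mu|\ge r)\le2\exp\big(-r^2/(2\sigma^2+2r/3)\big)$ for $r>0$, and
\[
\sup_{k\in\mathbb Z}\Big|\sigma\,\pp(H=k)-\frac1{\sqrt{2\pi}}\,e^{-(k-\mu)^2/(2\sigma^2)}\Big|\le\frac C\sigma
\]
with an absolute constant $C$. In particular, the central and the local central limit theorem hold along every sequence of parameters and data with $\sigma\to\infty$.
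\end{corollary}

\begin{rmk}
Packed initial conditions give Hermite $\beta$-ensembles, and top rows with two distinct values give Jacobi $\beta$-ensembles. We claim no novelty for these cases. The theorems concern one half-line and one level at a time. We do not treat bounded intervals or joint laws, and we do not estimate $\sigma$.
\end{rmk}

\begin{rmk}
Theorem \ref{thm:corners} is proved by induction on $N$. Fix $z$ in the upper half-plane. If the argument of $\E[z^{H_n}]$ is monotone in the top row, then one more Dixon--Anderson step averages numbers in a sector of opening less than $\pi$, and no zero can appear. This is a form of the common interlacing argument of \cite{HL}, \cite{MSS}. The main task is to recover monotonicity after the averaging. We show that the generating function solves one second order equation for each coordinate of the top row. These equations have the form of Muirhead's system for hypergeometric functions of a matrix argument (see \cite{Mu}, \cite{Ka}). Monotonicity then follows from a maximum principle for pairs of configurations, in the spirit of the two-point methods surveyed in \cite{And}.
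\end{rmk}

Two further versions follow quickly. The $\beta$-Dyson Ornstein--Uhlenbeck process is obtained by adding the drift $-X_i(t)\,\dd t/2$ to \eqref{DBM}.

\begin{proposition}\label{prop:OU}
Theorem \ref{thm:DBM} holds for $\beta$-Dyson Ornstein--Uhlenbeck processes.
\end{proposition}

\begin{proposition}\label{prop:RM}
Over the real numbers, the complex numbers or the quaternions, let $A$ be a deterministic self-adjoint $N\times N$ matrix and let $E\in\rr$. For each of the following matrices, the number of eigenvalues larger than $E$ is a sum of independent Bernoulli variables:
\begin{enumerate}[(i)]
\item a principal submatrix of $UAU^*$, with $U$ Haar distributed;
\item $A+W$, with $W$ from the GOE, GUE or GSE of any variance;
\item $\Xi^*A\,\Xi$, with $\Xi$ an $N\times n$ matrix of independent standard Gaussian entries.
\end{enumerate}
\end{proposition}

Section \ref{sec:prelim} collects preliminary facts, and Section \ref{sec:PDE} derives the differential equations. Theorem \ref{thm:corners} is proved in Section \ref{sec:main}. Section \ref{sec:DBM} contains the proofs of Theorem \ref{thm:DBM} and Proposition \ref{prop:OU}, and Section \ref{sec:RM} that of Proposition \ref{prop:RM}.

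\section{Preliminaries on Dixon--Anderson kernels and Dunkl operators}\label{sec:prelim}

The kernels $L^{(k)}$ commute with translations, so we take $E=0$ in Sections \ref{sec:prelim}--\ref{sec:main}. We write $\hh$ for the open upper half-plane.

Let $H$ take values in $\{0,\ldots,n\}$. Its generating function has non-negative coefficients, so $H$ has Bernoulli parameters if and only if this function has no zero in $\hh$. The numbers $-p_j$ are the zeros of the monic polynomial $v^n\,\E[(1+1/v)^H]$. Thus the parameters are unique and continuous in the law of $H$, and their existence is preserved under convergence in law.

\begin{definition}
If \eqref{Bern} holds, the \emph{phase} of $H$ at $z\in\hh$ is $\sum_j\arg(1-p_j+p_jz)$, where each argument is taken in $[0,\arg z]$.
\end{definition}

If $H\ge h$ almost surely for an integer $h$, then the phase is at least $h\arg z$. If $H\le h$, then it is at most $h\arg z$. As $z$ tends to $1-1/u$ with $u\in(0,1)\setminus\{p_1,\ldots,p_n\}$, the phase tends to $\pi\,\#\{j:p_j>u\}$. Therefore, if the phase of $H$ is at most that of $H'$ at every $z\in\hh$, their parameters satisfy $p\le p'$.

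\medskip

We next compactify the set of top rows.

\begin{definition}
Fix $1\le n\le N$. A vector $y\in[-\infty,\infty]^N$ is \emph{admissible} if it has at most $n$ infinite coordinates and at most $N-n$ zero coordinates. Its finite non-zero coordinates are called \emph{regular}. Let $a_\pm(y)$ be the number of coordinates equal to $\pm\infty$, and let $N_+(y)$, $N_-(y)$ be the numbers of positive and of negative coordinates, infinite ones included. With $a=a_++a_-$, and $y^{\rm fin}$ the vector of finite coordinates, we set
\[
H_n(y):=a_+(y)+H_{n-a}(y^{\rm fin}),\qquad\text{where }H_0:=0.
\]
\end{definition}

\begin{lemma}\label{lem:adm}
On the set of admissible vectors, the law of $H_n(y)$ is symmetric in $y$, invariant under $y\mapsto cy$ for $c>0$, continuous, and stochastically non-decreasing. Almost surely level $n$ has no particle at $0$, and
\begin{equation}\label{range}
\max(a_+,\,n-N_-)\le H_n(y)\le\min(N_+,\,n-a_-).
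\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Symmetry and scale invariance are clear. Extend $x(y,w)$ to vectors $y$ with at least one finite coordinate by keeping the infinite coordinates and applying \eqref{step} to the finite ones. This agrees with the definition of $H_n$, because a normalized subvector of $w$ is again Dirichlet.

For fixed $w$ with positive entries, the extended map is continuous in $y$. Indeed, divide \eqref{step} by the product of the numbers $-y_j$ that diverge. The result converges to the polynomial \eqref{step} of the remaining coordinates, and interlacing determines the signs of the zeros that escape to infinity.

If $0$ occurs $b\ge1$ times in $y$, it occurs exactly $b-1$ times in $x$. If it does not occur in $y$, it almost surely does not occur in $x$. Hence level $n$ has no particle at $0$, and continuity of the law follows. By interlacing, the numbers of positive and of negative coordinates cannot increase in a step, which gives \eqref{range}.

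Finally, if the $y_l$ are distinct, then the $x_i$ are the zeros of $\sum_lw_l/(\zeta-y_l)$, and
\begin{equation}\label{C}
C_{il}:=\frac{\partial x_i}{\partial y_l}=\frac{w_l\,(x_i-y_l)^{-2}}{\sum_jw_j\,(x_i-y_j)^{-2}}\ge0.
\end{equation}
So $x(y,w)$ is non-decreasing in $y$, and by continuity this holds for all $y$. \ep

\medskip

The next lemma is only needed for part (d) of Theorem \ref{thm:corners}.

\begin{lemma}\label{lem:zero}
If $y\in(\rr\setminus\{0\})^N$ and $n\le N$, then $H_n(y,0)$ and $H_n(y)$ have the same law.
\end{lemma}

\noindent\textbf{Proof.} Let $J_\kappa$ be the Jack polynomials with parameter $\theta$, for partitions $\kappa$ with at most $n$ parts, normalized so that $J_\kappa(y,0)=J_\kappa(y)$. Let $c_k>0$ be the value of $J_\kappa$ at $(1,\ldots,1)\in\rr^k$. By \cite[Section 6]{OO} (see also \cite[Proposition 2.6]{RS}), one has $L^k_nJ_\kappa=(c_n/c_k)J_\kappa$.

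Define a kernel on $\rr^n$ by $M_k(x,\cdot):=L^k_n((x,0,\ldots,0),\cdot)$. The compactly supported measures $L^{N+1}_n((y,0),\cdot)M_N$ and $L^N_n(y,\cdot)M_{N+1}$ both give $J_\kappa$ the mean $c_n^2J_\kappa(y)/(c_Nc_{N+1})$. They are therefore equal. By \eqref{range}, $M_k$ preserves the number of positive coordinates of a vector without zero coordinates. \ep

\medskip

Lastly, we recall the Dunkl operators on $\rr^m$,
\[
T_l:=\partial_l+\theta\sum_{j\ne l}\frac{1-s_{lj}}{y_l-y_j},\qquad l=1,\ldots,m,
\]
where $s_{lj}$ exchanges $y_l$ and $y_j$. For a smooth symmetric function $f$ one has $T_lf=\partial_lf$ and
\begin{equation}\label{T2}
T_l^2f=\partial_l^2f+\theta\sum_{j\ne l}\frac{\partial_lf-\partial_jf}{y_l-y_j}.
\end{equation}
At points with $y_l=y_j$, the quotient in \eqref{T2} equals $\frac12(\partial_l-\partial_j)^2f$. The product rule reads
\begin{equation}\label{Leib}
T_l(\psi f)=\psi\,T_lf+(\partial_l\psi)f+\theta\sum_{j\ne l}\frac{\psi-s_{lj}\psi}{y_l-y_j}\,s_{lj}f.
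\end{equation}

We use the following facts from \cite{dJ} and \cite{Ro}. The $T_l$ are skew-symmetric with respect to $\omega(\dd y):=\prod_{i<j}|y_i-y_j|^{2\theta}\dd y$. The Dunkl transform is unitary on $L^2(\omega)$ and turns $T_l$ into multiplication by $\mathrm i\eta_l$, where $\eta$ is the dual variable. The $y$-derivatives of order $r$ of the kernel in its inversion formula are bounded by a constant times $|\eta|^r$. Let $\mathcal H^s$ be the Sobolev spaces defined through this transform. The last bound shows that $\bigcap_s\mathcal H^s\subset C^\infty$. By \eqref{Leib} and duality, multiplication by a function in $C_c^\infty$ preserves $\mathcal H^s$ for every integer $s$.

\section{Differential equations for the generating function}\label{sec:PDE}

A vector field $V=(V_1,\ldots,V_k)$ on $\rr^k$ is \emph{equivariant} if permuting the variables permutes its components in the same way. For such a field put $(TV)_i:=T_iV_i$ and $(xV)_i:=x_iV_i$, so that
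\[
(TV)_i=\partial_iV_i+\theta\sum_{j\ne i}\frac{V_i-V_j}{x_i-x_j}.
\]
With $C_{il}$ as in \eqref{C}, we lift $L^{(k)}$ to equivariant polynomial fields by
\[
(\LL V)_l(y):=\E\Big[\sum_{i=1}^kC_{il}\,V_i\big(x(y,w)\big)\Big],\qquad l=1,\ldots,k+1.
\]

\begin{lemma}\label{lem:fields}
The field $\LL V$ is an equivariant polynomial field on $\rr^{k+1}$, and $\nabla L^{(k)}F=\LL\nabla F$ for symmetric polynomials $F$. Moreover, $|(\LL V)_l|\le L^{(k)}(\max_i|V_i|)$, and
\begin{equation}\label{intertw}
T\LL V=\LL TV,\qquad T(y\LL V)=\LL T(xV)+\theta\,\LL V.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Every $V$ is a sum of fields $V_i=x_i^rF(x)$ with $F$ a symmetric polynomial. By \eqref{step}, symmetric polynomials in $x$ are polynomials in $(y,w)$. So is $\sum_iC_{il}x_i^r=\partial_{y_l}\sum_ix_i^{r+1}/(r+1)$. Hence $\LL V$ is a polynomial field whose coefficients are rational in $\theta$. The formula for the gradient is the chain rule, and the bound follows from $C_{il}\ge0$ and $\sum_iC_{il}=1-w_l$.

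By rationality, it suffices to prove \eqref{intertw} for $\theta>2$ and $y_1<\cdots<y_{k+1}$. Let $R(\zeta):=\sum_lw_l/(\zeta-y_l)=\prod_i(\zeta-x_i)/\prod_l(\zeta-y_l)$. Then \eqref{C} becomes
\[
C_{il}=-\frac{w_l}{(x_i-y_l)^2R'(x_i)}=\prod_{j\ne i}\frac{y_l-x_j}{x_i-x_j}\,\prod_{m\ne l}\frac{x_i-y_m}{y_l-y_m}.
\]
Put $K_{il}:=\Lambda\,C_{il}$. This is $\prod|x_j-y_m|^{\theta-1}$ times a polynomial in $x$ whose coefficients are smooth in $y$. As $\theta>2$, we may differentiate under the integral sign and integrate by parts without boundary terms. The integral kernels of $T\LL$ and $\LL T$ are therefore
\[
A_{il}=\partial_{y_l}K_{il}+\theta\sum_{m\ne l}\frac{K_{il}-K_{im}}{y_l-y_m},\qquad
A^*_{il}=-\partial_{x_i}K_{il}+\theta\sum_{j\ne i}\frac{K_{il}+K_{jl}}{x_i-x_j}.
\]
Fix $i,l$ and abbreviate $d=y_l-x_i$ and
\[
\alpha_1=\sum_{j\ne i}\frac1{y_l-x_j},\quad\alpha_2=\sum_{m\ne l}\frac1{y_l-y_m},\quad\alpha_3=\sum_{m\ne l}\frac1{x_i-y_m},\quad\alpha_4=\sum_{j\ne i}\frac1{x_i-x_j}.
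\]
From \eqref{DA} and the product formula for $C_{il}$,
\[
\partial_{y_l}\log K_{il}=\theta\alpha_1-2\theta\alpha_2+\frac{\theta-1}d,\qquad
\partial_{x_i}\log K_{il}=\theta\alpha_3-\frac{\theta-1}d.
\]
Comparing poles gives the two identities
\[
\sum_m\frac{C_{im}}{\zeta-y_m}=\frac1{\zeta-x_i}-\frac{R(\zeta)}{R'(x_i)(\zeta-x_i)^2},\qquad
\sum_j\frac{C_{jl}}{\zeta-x_j}=\frac1{\zeta-y_l}-\frac{w_l}{(\zeta-y_l)^2R(\zeta)}.
\]
Their constant terms at $\zeta=y_l$ and $\zeta=x_i$, respectively, are
\[
\sum_{m\ne l}\frac{C_{im}}{y_l-y_m}=C_{il}\Big(\alpha_1-\alpha_2-\frac1d\Big)+\frac1d,\qquad
\sum_{j\ne i}\frac{C_{jl}}{x_i-x_j}=C_{il}\Big(\alpha_3-\alpha_4+\frac1d\Big)-\frac1d.
\]
After substitution all the $\alpha$'s cancel, and
\[
A_{il}=A^*_{il}=\frac{(2\theta-1)K_{il}-\theta\Lambda}{y_l-x_i}.
\]
This is the first identity in \eqref{intertw}. Since $\sum_mC_{im}=1$, the map $V\mapsto T(y\LL V)$ has the kernel $y_lA_{il}+(1-\theta)K_{il}+\theta\Lambda$. This equals $x_iA^*_{il}+\theta K_{il}$, which is the second identity. \ep

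\medskip

Write $\Omega_m:=(\rr\setminus\{0\})^m$.

\begin{proposition}\label{prop:PDE}
Let $1\le n\le m\le N$ and $z\in\mathbb C$. For $y\in\Omega_m$ let $G(y):=\E[z^{H_n(y,0,\ldots,0)}]$, with $N-m$ zeros appended. Then $G$ is smooth on $\Omega_m$ and, with $\gamma:=1-\theta(m-n+1)$,
\begin{equation}\label{PDE}
y_l\,T_l^2G+\gamma\,\partial_lG+\theta\sum_{j=1}^m\partial_jG=0,\qquad l=1,\ldots,m.
\end{equation}
\end{proposition}

\noindent\textbf{Proof.} Let $F$ be a symmetric polynomial on $\rr^n$, and let $\LL^N_n$ be the composition of the lifts from level $n$ to level $N$. Put $g:=L^N_nF$ and $W:=\LL^N_n(x\nabla F)$. Iterating Lemma \ref{lem:fields} gives, on $\rr^N$,
\[
T(y\nabla g)-(N-n)\theta\,\nabla g=TW,\qquad|W_l|\le L^N_n\big(\max_i|x_i\partial_iF|\big).
\]
Evaluate the $l$-th component, $l\le m$, at $(y,0,\ldots,0)$ with $y\in\Omega_m$. In terms of the Dunkl operators on $\rr^m$ the result is
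\begin{equation}\label{approx}
D_lg=T_lW_l+\theta\sum_{j>m}\frac{W_l-W_j}{y_l},\qquad D_l:=y_lT_l^2+\gamma T_l+\theta\sum_{j\le m}T_j.
\end{equation}
Let $\psi\in C_c^\infty(\Omega_m)$, and let $D_l^*$ be the formal adjoint of $D_l$ in $L^2(\omega)$. By \eqref{approx} and skew-symmetry, there are a constant $C$ and a compact set $\mathcal K\subset\Omega_m$, depending on $\psi$ but not on $F$, such that
\begin{equation}\label{weak}
\Big|\int g\,D_l^*\psi\,\dd\omega\Big|\le C\int_{\mathcal K}L^N_n\big(\max_i|x_i\partial_iF|\big)\,\dd\omega.
\end{equation}
Here all functions on $\rr^N$ are evaluated at $(y,0,\ldots,0)$. The particles stay in a fixed bounded interval, so polynomial approximation in $C^1$ extends \eqref{weak} to all symmetric $F\in C^1(\rr^n)$.

Take $F(x)=\prod_i\phi(x_i/\varepsilon)$, where $\phi$ is smooth, equal to $1$ on $(-\infty,-1]$ and equal to $z$ on $[1,\infty)$. The functions $F$ and $x_i\partial_iF$ are bounded uniformly in $\varepsilon$. On $\Omega_n$ they converge pointwise, as $\varepsilon\downarrow0$, to $z^{\#\{i:x_i>0\}}$ and to $0$. Level $n$ lies in $\Omega_n$ almost surely by Lemma \ref{lem:adm}. Hence $D_lG=0$ in the weak sense.

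It remains to prove smoothness. Dividing by $y_l$ and summing over $l$ gives $\sum_lT_l^2G=\sum_lb_lT_lG$ weakly, with coefficients $b_l$ that are smooth on $\Omega_m$. Let $\chi,\chi'\in C_c^\infty(\Omega_m)$ be symmetric with $\chi'=1$ near the support of $\chi$, and let $f:=\chi'G$. Then
\[
\sum_lT_l^2(\chi G)=\sum_l\big(\chi b_l+2\partial_l\chi\big)T_lf+\Big(\sum_lT_l^2\chi\Big)f.
\]
If $f\in\mathcal H^s$, the right-hand side is in $\mathcal H^{s-1}$, and so $\chi G\in\mathcal H^{s+1}$. As $G$ is bounded, induction from $s=0$ shows that $\chi G\in\bigcap_s\mathcal H^s$ for every $\chi$. Since $G$ is continuous, it is smooth. \ep

\section{Proof of Theorem \ref{thm:corners}}\label{sec:main}

We shall need Hopf's lemma also at points where some coordinates coincide.

\begin{lemma}\label{lem:Hopf}
Let $S$ be a smooth symmetric real function on $\Omega_m$ with $\mathcal BS=0$, where $\mathcal B:=\sum_l(T_l^2+c_l\partial_l)$ and the $c_l$ are smooth. Let $p\in\Omega_m$.
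\begin{enumerate}[(i)]
\item If $S>S(p)$ on an open ball $B\subset\Omega_m$ with $p\in\partial B$, then $\nabla S(p)\ne0$.
\item If $S$ has a local minimum at $p$, then $S$ is constant near $p$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} (i) Let $\Sigma$ be the group of permutations fixing $p$. For smooth $\Sigma$-invariant functions $f$ near $p$, define $\mathcal Bf$ through \eqref{T2}. Then $\mathcal Bf$ is continuous, and $\mathcal Bf\ge0$ at a local minimum of $f$. Let $p+v$ be the center of $B$ and put
\[
h(p+\eta):=\sum_{\sigma\in\Sigma}\Big(e^{\kappa(\langle\sigma v,\eta\rangle-|\eta|^2)}-1\Big).
\]
At $p$, the gradient of $h$ is $O(\kappa)$ and its Hessian is $\kappa^2\sum_\sigma\sigma v\otimes\sigma v+O(\kappa)$. Fix $\kappa$ so large that $\mathcal Bh(p)>0$ and $\partial_v^2h(p)>0$. Then fix $r>0$ so small that $\mathcal Bh>0$ for $|\eta|\le r$.

Let $D:=\{p+\eta:|\eta|\le r,\ h(p+\eta)\ge0\}$. Every point of $D\setminus\{p\}$ satisfies $\langle\sigma v,\eta\rangle\ge|\eta|^2$ for some $\sigma$. It thus lies in $\sigma B$, where $S>S(p)$. For small $\varepsilon>0$ the function $S-S(p)-\varepsilon h$ is therefore non-negative on $\partial D$. It has no interior minimum, because $\mathcal B$ applied to it is negative. Hence $S-S(p)\ge\varepsilon h$ on $D$.

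Suppose that $\nabla S(p)=0$, and let $\bar v:=\sum_\sigma\sigma v$. If $\bar v\ne0$, then $h$ grows linearly in the direction $\bar v$, a contradiction. If $\bar v=0$, then the half-spaces $\{\langle\sigma v,\cdot\rangle>0\}$ cover a dense set, so the Hessian of $S$ at $p$ is positive semidefinite. The equation $\mathcal BS(p)=0$ forces this Hessian to vanish. This contradicts the quadratic growth of $h$ in the direction $v$.

(ii) Otherwise, take a point close to $p$ at which $S>S(p)$, and the largest open ball around it on which $S>S(p)$. This ball touches another local minimum with the value $S(p)$, contrary to (i). \ep

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:corners}. Step 1.} Fix $n\geq1$ and consider the following statements for $N\ge n$.
\begin{itemize}
\item[$(\mathrm R_N)$] For all admissible $y\in[-\infty,\infty]^N$, the variable $H_n(y)$ has Bernoulli parameters.
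\item[$(\mathrm M_N)$] $(\mathrm R_N)$ holds and, for each $z\in\hh$, the phase $S(y)$ of $H_n(y)$ at $z$ satisfies $S(y)\le S(y')$ for all admissible $y\le y'$.
\end{itemize}
For $N=n$ the count is deterministic, so $(\mathrm R_n)$ holds. In this step we show that $(\mathrm M_{N-1})$ implies $(\mathrm R_N)$.

Let $y_1<\cdots<y_N$ be regular and let $z\in\hh$. The next level $x$ is almost surely admissible, and by interlacing
\[
x^-:=(-\infty,y_2,\ldots,y_{N-1})\le x\le(y_2,\ldots,y_{N-1},+\infty)=:x^+.
\]
The vectors $x^\pm$ are admissible, and $S(x^+)=S(x^-)+\arg z$. By $(\mathrm M_{N-1})$, the non-zero number $\E[z^{H_n(y)}\mid x]$ has an argument in $[S(x^-),S(x^-)+\arg z]$. Since $\arg z<\pi$, its expectation is non-zero. So $H_n(y)$ has Bernoulli parameters. Such vectors $y$ and their permutations are dense in the admissible set, and $(\mathrm R_N)$ follows from Lemma \ref{lem:adm}.

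\bigskip

\noindent\textbf{Step 2.} In Steps 2--6 we show that $(\mathrm R_N)$ implies $(\mathrm M_N)$. Fix $z\in\hh$. The phase $S$ is continuous, symmetric and scale invariant on the admissible set.

Prescribing which coordinates equal $0$, $+\infty$ and $-\infty$ splits the admissible set into finitely many \emph{strata}. Each of them is a copy of some $\Omega_m$, and derivatives will always refer to the regular coordinates. On a stratum, $G(y):=\E[z^{H_n(y)}]$ is either constant or a power of $z$ times a function from Proposition \ref{prop:PDE}. Since $G=|G|e^{\mathrm iS}$ does not vanish, $S$ is smooth on the stratum. Dividing \eqref{PDE} by $G$ and taking imaginary parts, we obtain
\begin{equation}\label{phase}
y_l\,T_l^2S+\big(\gamma+2y_l\,\partial_l\log|G|\big)\,\partial_lS+\theta\sum_j\partial_jS=0
\end{equation}
for every regular coordinate $y_l$. Scale invariance gives
\begin{equation}\label{Euler}
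\sum_jy_j\,\partial_jS=0.
\end{equation}
Dividing \eqref{phase} by $y_l$ and summing shows that Lemma \ref{lem:Hopf} applies to $S$. Where the regular coordinates are distinct, $G$ solves a linear elliptic equation with analytic coefficients, so $G$ and $S$ are real analytic there.

Suppose that $S(u)>S(u')$ for some admissible $u\le u'$. By Sard's theorem we can pick $s\in(S(u'),S(u))$ that is not a critical value of $S$ on any stratum. (Values on zero-dimensional strata count as critical.) Set
\begin{equation}\label{min}
s':=\inf\big\{S(y'):\ y\le y'\text{ admissible},\ S(y)\ge s\big\}<s.
\end{equation}
We will derive a contradiction.

\bigskip

\noindent\textbf{Step 3.} The infimum in \eqref{min} is attained. Indeed, by continuity there are $y^r\le y'^r$ in $\Omega_N$ with $\liminf_rS(y^r)\ge s$ and $S(y'^r)\to s'$. Let $\rho_r$ and $\rho'_r$ be the $n$-th largest absolute values among the coordinates of $y^r$ and of $y'^r$. Along a subsequence,
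\[
y^r/\rho_r\to y,\qquad y'^r/\rho'_r\to y',\qquad\rho'_r/\rho_r\to c\in[0,\infty].
\]
The limits $y$, $y'$ are admissible, and $S(y)\ge s>s'=S(y')$.

If $c=\infty$, then $y'_i<0$ implies $y_i=-\infty$. By \eqref{range}, the integer $h=n-N_-(y')$ then satisfies $H_n(y)\le h\le H_n(y')$. If $c=0$, then $y_i>0$ implies $y_i'=+\infty$, and the same inequalities hold with $h=N_+(y)$. In both cases $S(y)\le h\arg z\le S(y')$, which is false. Thus $0<c<\infty$, and $(y,cy')$ is a minimizer.

\bigskip

\noindent\textbf{Step 4.} Every minimizer $(y,y')$ satisfies $S(y)=s$. To see this, suppose that $S(y)>s$. For $u'$ close to $y'$ in its stratum, the coordinatewise minimum of $y$ and $u'$ is close to $y$ in its stratum, so its phase exceeds $s$. Hence $S(u')\ge s'$, and $y'$ is a local minimum of $S$ on its stratum. By Lemma \ref{lem:Hopf}(ii), $S$ is constant near $y'$. By analyticity, symmetry and continuity, it is constant on the whole orthant of the stratum that contains $y'$.

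Let $h$ be an integer in the range \eqref{range} for $y'$. Send $h-a_+$ of the positive regular coordinates to $+\infty$, and $n-h-a_-$ of the negative ones to $-\infty$. This gives an admissible point in the closure of the orthant at which $H_n=h$, so that $S=h\arg z$. As $S$ is constant, there is only one such $h$, and $H_n(y')=h$ almost surely. Stochastic monotonicity gives $H_n(y)\le h$. Thus $S(y)\le h\arg z=s'$, a contradiction.

\bigskip

\noindent\textbf{Step 5.} We now derive the first order conditions. Take a minimizer $(y,y')$ and sort both vectors in increasing order, which preserves $y\le y'$. Let $\mathcal I$ be the set of indices $j$ for which $y_j=y'_j$ is regular. By Step 4 and \eqref{min}:
\begin{itemize}
\item[(A)] $y$ is a local maximum of $S$ on its stratum under the constraints $u_j\le y_j$, $j\in\mathcal I$;
\item[(B)] $y'$ is a local minimum of $S$ on its stratum under the constraints $u_j\ge y'_j$, $j\in\mathcal I$.
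\end{itemize}
So the gradients $\lambda:=\nabla S(y)$ and $\lambda':=\nabla S(y')$ are non-negative and supported on $\mathcal I$. Since $S(y)=s$ is not a critical value, $\lambda\ne0$.

Let $\eta$ be an increment of the regular coordinates of $y'$, and let $\eta_{\mathcal I}$ be its restriction to $\mathcal I$. For a large constant $C$, the condition $\langle\lambda,\eta\rangle>C|\eta|^2$ defines a small open ball with $0$ on its boundary. On this ball $y+\eta_{\mathcal I}\le y'+\eta$ and $S(y+\eta_{\mathcal I})>s$. By Step 4, it follows that $S(y'+\eta)>s'$ there. Lemma \ref{lem:Hopf}(i) now gives $\lambda'\ne0$. It also follows that $\langle\lambda',\eta\rangle\ge0$ whenever $\langle\lambda,\eta\rangle>0$. Therefore $\lambda'=\nu\lambda$ for some $\nu>0$.

\bigskip

\noindent\textbf{Step 6.} As $y\ne y'$, there is an index $i$ with $y_i<y_i'$. Consider
\[
f(\zeta):=\sum_{j:\,\lambda_j>0}\frac{\lambda_j\,y_j^2}{y_j-\zeta},\qquad f(\pm\infty):=0.
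\]
This function has no pole in $[y_i,y_i']$. Indeed, the vectors are sorted, so no $y_j$ with $j\in\mathcal I$ lies strictly between $y_i$ and $y_i'$. If $y_j=y_i$, then $\lambda_j=\lambda_i=0$ by symmetry. If $y_j=y_i'$, then $\lambda_j'=\lambda_i'=0$ in the same way. Consequently $f$ is strictly increasing on $[y_i,y_i']$. We reach a contradiction by showing that
\begin{equation}\label{contra}
f(y_i)\ge0\ge f(y_i').
\end{equation}

By \eqref{Euler}, $f(0)=0$. So $f$ vanishes at any endpoint that is not regular. Suppose that $y_i$ is regular. Multiply \eqref{phase}, with $l=i$, by $y_i$. Use $\lambda_i=0$, formula \eqref{T2}, the identity
\[
\frac{y_i^2}{y_j-y_i}+y_i=\frac{y_j^2}{y_j-y_i}-y_j
\]
and \eqref{Euler}. The result is
\begin{equation}\label{key}
\theta f(y_i)=-y_i^2\Big(\partial_i^2S(y)+\frac\theta2\sum_{j\ne i:\,y_j=y_i}(\partial_i-\partial_j)^2S(y)\Big).
\end{equation}
Let $e_1,e_2,\ldots$ be the coordinate vectors. The directions $e_i$ and $e_i-e_j$ in \eqref{key} respect the constraints in (A), and the first derivatives of $S$ along them vanish. The second derivatives are thus non-positive, and $f(y_i)\ge0$.

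If $y_i'$ is regular, the same computation at $y'$ gives \eqref{key} with $y'$ in place of $y$ and with $\theta\nu f(y_i')$ on the left. The directions $-e_i$ and $e_j-e_i$ respect the constraints in (B), so now the second derivatives are non-negative, and $f(y'_i)\le0$. This proves \eqref{contra}, and hence $(\mathrm M_N)$.

\bigskip

\noindent\textbf{Step 7.} By induction, $(\mathrm M_N)$ holds for all $N\geq n\geq1$. This gives (a) and (b) for all admissible vectors. For $y\in\Omega_N$ and $y_0\in\rr\setminus\{0\}$, apply (b) on level $n+1$ to
\[
(y,-\infty)\le(y,y_0)\le(y,+\infty).
\]
We get $(p^{(n)}(y),0)\le p^{(n+1)}(y,y_0)\le(1,p^{(n)}(y))$, which is (c). If $n<N$, then $y_0=0$ is admissible as well, and Lemma \ref{lem:zero} yields (d).

For arbitrary finite data, subtract $\varepsilon$ from all coordinates. For small $\varepsilon>0$ no coordinate vanishes. The counts become $\#\{i:\xi_i^{(n)}>\varepsilon\}$, which converge to $H_n$ as $\varepsilon\downarrow0$. All four statements pass to the limit. \ep

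\section{Dyson Brownian motions and Ornstein--Uhlenbeck processes}\label{sec:DBM}

We obtain \eqref{DBM} as a limit of corners processes whose top row has one distant point of high multiplicity. The intermediate object is a chain of random rank one perturbations, of the kind studied in \cite{FR}.

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:DBM}. Step 1.} Fix $\delta>0$. For $x\in\rr^N$ and independent Gamma$(\theta)$ variables $\gamma_1,\ldots,\gamma_N$, let $x^+$ be the ordered zeros of
\begin{equation}\label{rankone}
\prod_j(\zeta-x_j)-\delta\sum_i\gamma_i\prod_{j\ne i}(\zeta-x_j).
\end{equation}
Let $x(k)$ be the result of $k$ independent such steps.

Consider the corners process whose top row consists of $x$ and $M$ copies of $Z:=M\theta\delta$. Write the Dirichlet weights as normalized Gamma variables, and let $\Gamma_M\sim\mathrm{Gamma}(M\theta)$ be the sum of those attached to $Z$. By \eqref{step}, the next level consists of $M-1$ copies of $Z$ and the zeros of
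\[
\prod_j(\zeta-x_j)-\frac{Z-\zeta}{\Gamma_M}\sum_i\gamma_i\prod_{j\ne i}(\zeta-x_j).
\]
As $M\to\infty$, we have $Z/\Gamma_M\to\delta$ and $1/\Gamma_M\to0$ in probability, so this polynomial converges to \eqref{rankone}. Iterating, we see that level $N+M-k$ consists of $M-k$ copies of $Z$ and $N$ further points, which converge in law to $x(k)$.

\bigskip

\noindent\textbf{Step 2.} Let $Q_\delta F(x):=\E[F(x^+-\theta\delta)]$, where the shift acts on every coordinate. By \eqref{rankone}, $Q_\delta$ preserves the space of symmetric polynomials of degree at most $d$, and on this finite-dimensional space it is a polynomial in $\delta$. For distinct $x_i$ and fixed $\gamma_i$,
\[
x_i^+=x_i+\delta\gamma_i+\delta^2\gamma_i\sum_{j\ne i}\frac{\gamma_j}{x_i-x_j}+O(\delta^3).
\]
The $\gamma_i$ have mean and variance $\theta$. Comparing coefficients gives $Q_\delta=I+\theta\delta^2\mathcal A+O(\delta^3)$, where
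\[
\mathcal A=\frac12\sum_i\partial_i^2+\theta\sum_{i\ne j}\frac1{x_i-x_j}\,\partial_i
\]
is the generator of \eqref{DBM}. With $k=\lfloor t/(\theta\delta^2)\rfloor$ it follows that $Q_\delta^k\to e^{t\mathcal A}$ on each of these spaces as $\delta\downarrow0$.

By Steps 2--4 in \cite[Section 3]{RS}, one has $\E[F(X(t))]=e^{t\mathcal A}F(x)$ for symmetric polynomials $F$, and the symmetrized law of $X(t)$ is determined by its moments. Hence $x(k)-k\theta\delta$ converges in law to $X(t)$.

\bigskip

\noindent\textbf{Step 3.} Fix the finitely many initial conditions that are to be compared. Suppose first that almost surely none of the corresponding processes has a particle at $E$ at time $t$. This excludes only countably many $E$.

By Steps 1 and 2, we can let $\delta\downarrow0$ and $M\to\infty$ together so that $Z>E+k\theta\delta$ and the following holds for each of these initial conditions. The number of particles above $E+k\theta\delta$ on level $N+M-k$, minus $M-k$, converges in law to $\#\{i:X_i(t)>E\}$.

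The count on that level is at least $M-k$, so its first $M-k$ Bernoulli parameters equal $1$. The remaining $N$ parameters converge. The three assertions now follow from parts (a), (b) and (c) of Theorem \ref{thm:corners}. The excluded values of $E$ are reached by a limit from the right. \ep

\medskip

\noindent\textbf{Proof of Proposition \ref{prop:OU}.} If $X$ solves \eqref{DBM}, then by It\^o's formula $e^{-t/2}X(e^t-1)$, $t\ge0$, is a $\beta$-Dyson Ornstein--Uhlenbeck process with the same initial condition. Apply Theorem \ref{thm:DBM} with time $e^t-1$ and threshold $e^{t/2}E$. \ep

\section{Random matrices for $\beta=1,2,4$}\label{sec:RM}

In this section $\beta$ is the real dimension of the underlying field. A quaternionic self-adjoint $n\times n$ matrix is regarded as having $n$ eigenvalues.

\medskip

\noindent\textbf{Proof of Proposition \ref{prop:RM}.} Let $y$ be the spectrum of $A$. The eigenvalues of an $n\times n$ principal submatrix of $UAU^*$ have the law $L^N_n(y,\cdot)$ (see \cite{Ne}), so (i) is a case of Theorem \ref{thm:corners}. The eigenvalues of $A+W$ have the law of a $\beta$-Dyson Brownian motion started from $y$, at a time determined by the variance of $W$ (see \cite{Dy}). So (ii) is a case of Theorem \ref{thm:DBM}.

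For (iii), normalize the entries by $\E|\Xi_{ij}|^2=1$. Append $M\ge n$ independent Gaussian rows to $\Xi$ to obtain $\Xi_M$, and let $A_M:=A\oplus(-E/M)I_M$. Write $\Xi_M=VR$, where $R$ is invertible and $V$ consists of $n$ columns of a Haar matrix. By Sylvester's law of inertia, $\Xi_M^*A_M\Xi_M$ and $V^*A_MV$ have the same number of positive eigenvalues. By (i), this number has Bernoulli parameters.

The law of large numbers gives $\Xi_M^*A_M\Xi_M\to\Xi^*A\,\Xi-EI$ almost surely. This proves (iii) whenever $E$ is almost surely not an eigenvalue of $\Xi^*A\,\Xi$. The remaining countably many values of $E$ follow by a limit from the right. \ep

\begin{thebibliography}{HKPV}

\bibitem[An]{An} G. W. Anderson, A short proof of Selberg's generalized beta formula, \emph{Forum Math.} 3 (1991), 415--417.

\bibitem[And]{And} B. Andrews, Moduli of continuity, isoperimetric profiles, and multi-point estimates in geometric heat equations, \emph{Surveys in Differential Geometry} 19 (2015), 1--47.

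\bibitem[CL]{CL} E. C\'epa and D. L\'epingle, Diffusing particles with electrostatic repulsion, \emph{Probab. Theory Related Fields} 107 (1997), 429--449.

\bibitem[CoL]{CoL} O. Costin and J. L. Lebowitz, Gaussian fluctuation in random matrices, \emph{Phys. Rev. Lett.} 75 (1995), 69--72.

\bibitem[Di]{Di} A. L. Dixon, Generalization of Legendre's formula $KE'-(K-E)K'=\frac12\pi$, \emph{Proc. London Math. Soc.} 3 (1905), 206--224.

\bibitem[dJ]{dJ} M. F. E. de Jeu, The Dunkl transform, \emph{Invent. Math.} 113 (1993), 147--162.

\bibitem[Dy]{Dy} F. J. Dyson, A Brownian-motion model for the eigenvalues of a random matrix, \emph{J. Math. Phys.} 3 (1962), 1191--1198.

\bibitem[FL]{FL} P. J. Forrester and J. L. Lebowitz, Local central limit theorem for determinantal point processes, \emph{J. Stat. Phys.} 157 (2014), 60--69.

\bibitem[FR]{FR} P. J. Forrester and E. M. Rains, Interpretations of some parameter dependent generalizations of classical matrix ensembles, \emph{Probab. Theory Related Fields} 131 (2005), 1--61.

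\bibitem[GM]{GM} V. Gorin and A. W. Marcus, Crystallization of random matrix orbits, \emph{Int. Math. Res. Not.} (2020), 883--913.

\bibitem[GS]{GS} V. Gorin and M. Shkolnikov, Multilevel Dyson Brownian motions via Jack polynomials, \emph{Probab. Theory Related Fields} 163 (2015), 413--463.

\bibitem[HKPV]{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, Determinantal processes and independence, \emph{Probab. Surv.} 3 (2006), 206--229.

\bibitem[HL]{HL} O. J. Heilmann and E. H. Lieb, Theory of monomer-dimer systems, \emph{Comm. Math. Phys.} 25 (1972), 190--232.

\bibitem[Ind]{Ind} \emph{Independent random variables, individual eigenvalues and spacings in beta ensembles}, preprint, arXiv:2612.45702.

\bibitem[Ka]{Ka} J. Kaneko, Selberg integrals and hypergeometric functions associated with Jack polynomials, \emph{SIAM J. Math. Anal.} 24 (1993), 1086--1110.

\bibitem[MSS]{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, Interlacing families I: Bipartite Ramanujan graphs of all degrees, \emph{Ann. of Math.} 182 (2015), 307--325.

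\bibitem[Mu]{Mu} R. J. Muirhead, Systems of partial differential equations for hypergeometric functions of matrix argument, \emph{Ann. Math. Statist.} 41 (1970), 991--1001.

\bibitem[Ne]{Ne} Yu. A. Neretin, Rayleigh triangles and non-matrix interpolation of matrix beta integrals, \emph{Sb. Math.} 194 (2003), 515--540.

\bibitem[OO]{OO} A. Okounkov and G. Olshanski, Shifted Jack polynomials, binomial formula, and applications, \emph{Math. Res. Lett.} 4 (1997), 69--78.

\bibitem[Pi]{Pi} J. Pitman, Probabilistic bounds on the coefficients of polynomials with only real zeros, \emph{J. Combin. Theory Ser. A} 77 (1997), 279--303.

\bibitem[Ro]{Ro} M. R\"osler, Dunkl operators: theory and applications, in \emph{Orthogonal Polynomials and Special Functions}, Lecture Notes in Math. 1817, Springer, 2003, 93--135.

\bibitem[RS]{RS} K. Ramanan and M. Shkolnikov, Intertwinings of $\beta$-Dyson Brownian motions of different dimensions, arXiv:1608.01597.

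\bibitem[Wa]{Wa} J. Warren, Dyson's Brownian motions, intertwining and interlacing, \emph{Electron. J. Probab.} 12 (2007), 573--590.

\end{thebibliography}

\end{document}
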